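# Minimal actions of subexponential growth need not be orbit equivalent to $\mathbb Z$-actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\gamma>2/3$ we construct a graph of dense holonomy and of growth $O(\exp r^\gamma)$ whose associated minimal action on the Cantor set is not topologically orbit equivalent to any $\mathbb Z$-action. Its orbit relation is étale and is hyperfinite for every invariant measure, but it does not even embed continuously into $E_0$. For growth exponents $\gamma<1/6$ such an embedding always exists.

## 1 Introduction

### 1.1 The result

By the theorems of Dye and of Connes, Feldman and Weiss [CFW], an ergodic measure preserving action with infinite orbits of subexponential growth is orbit equivalent to a $\mathbb Z$-action. Giordano, Putnam and Skau [GPS] started the search for a topological counterpart. Every minimal $\mathbb Z^d$-action on the Cantor set is topologically orbit equivalent to a $\mathbb Z$-action [GMPS], and the same is conjectured for free minimal actions of amenable groups.

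Ceccherini-Silberstein and Elek [CE] constructed a minimal action with amenable orbits and a non-hyperfinite invariant measure. Their action is therefore not orbit equivalent to a $\mathbb Z$-action, for a measurable reason. Subexponential growth rules out this obstruction. We show that a topological one remains, and that its presence depends on the growth exponent.

A *closed exhaustion* of an equivalence relation on a compact space writes it as an increasing union of closed equivalence relations with finite classes. The relation $E_0$ of eventual equality of binary sequences has one. Hence so does every relation that embeds continuously into $E_0$. So does the orbit relation of a minimal Cantor $\mathbb Z$-action, being orbit equivalent to an AF relation [GPS]. We prove the following for étale orbit relations of growth $O(\exp r^\gamma)$.

- If $\gamma<1/6$, a closed exhaustion always exists (Theorem 1).
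- If $\gamma>2/3$, there is a minimal example with no closed exhaustion (Theorem 2).

The first statement is a continuous companion of the Borel hyperfiniteness theorem of Grebík, Marks, Rozhoň and Shinko [GMRS]. The second is the main result. We do not determine the critical exponent, and Theorem 1 gives an embedding into $E_0$ rather than an orbit equivalence. Our example is not free, so we do not settle the conjecture for free actions of amenable groups.

### 1.2 Graphs of dense holonomy

Let $G$ be an infinite connected graph with a proper edge-coloring by finitely many colors. Let $\Gamma$ be the free product of copies of $\mathbb Z_2$, one for each color. It acts on rooted colored graphs: a generator moves the root along the edge of its color, if there is one. The *type space* $X_G$ is the closure of the rooted graphs $(G,x)$ under convergence of balls. The action on $X_G$ is minimal exactly when each ball type of $G$ occurs within bounded distance of every vertex. This is Gromov's *dense holonomy*; see [CE].

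An action is *stable* if the fixed set of every group element is clopen. Its orbit relation is then étale.

### 1.3 Ordinal labels

A closed exhaustion gives a sequence of partitions of $G$ into bounded pieces. It also gives ordinal labels on the edges, which drop whenever the edge is cut. We show by transfinite induction that no countable ordinal suffices.

In a product of $N$ graphs, $N$ independent families of cuts have to cross. We place this product in $\mathbb R^d$, with $d$ about $2N$, and add a sparse set of Gaussian steps. This squeezes the crossing into about $\sqrt N$ steps, so some label drops too often. To iterate, we need the argument to work on the crossing locus of other cuts. The coefficient systems of Section 2 represent this locus.

## 2 Sections and traces

All homology is over $\mathbb F_2$. A *complex* is a finite-dimensional regular cell complex whose cells are products of simplices. We write $z'\le z$ for faces. A space is *$i$-acyclic* if it is nonempty and its reduced homology vanishes in degrees at most $i$.

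A *system* $\mathcal G$ on a complex assigns to each cell $z$ a chain complex $\mathcal G(z)$, with compatible chain maps $\mathcal G(z')\to\mathcal G(z)$ for $z'\le z$. A *cochain of degree $i$* is a choice of elements $\theta(z)\in\mathcal G(z)_{\dim z+i}$. Put
$$D\theta(z)=\partial\theta(z)+\theta(\partial z).$$
A *section* is a cochain of degree $0$ with $D\theta=0$. It is *null* if $\theta=D\eta$, and two sections are *equivalent* if their sum is null.

We use two standard facts. Sections pull back along carried chain maps, and maps with a common acyclic carrier give equivalent pullbacks. A morphism of systems that is a homology isomorphism over every cell is bijective on equivalence classes of sections.

A *coefficient system of length $k$* is a system $\mathcal F$ on a finite complex $B$, concentrated in degrees $0,\dots,k$. A section of $\mathcal F$ is null if it is null on the $k$-skeleton.

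Let $K(z)$ be spaces, simplicial complexes or sets depending functorially on the cells $z=z_1\times b$ of a subcomplex of $Z\times B$. A *section in $K$* is a section $\theta$ of $C_*(K(z))\otimes\mathcal F(b)$. Its augmentation is a section of $\mathcal F$. If $\theta$ is defined on all of $Z\times B$, restrict the augmentation to $\{v\}\times B$. When the resulting class does not depend on the vertex $v$, as happens for connected $Z$, we call it the *trace* of $\theta$.

Let $\theta_i$ be the component of $\theta$ in $C_i(K)\otimes\mathcal F$, and write $D=\partial_K+D'$. The section equation reads
$$\partial_K\theta_{i+1}=D'\theta_i\qquad(i\ge0).\tag{1}$$
Note that $\theta_i$ vanishes on cells of dimension greater than $i+k$. Suppose that $\theta$ is given on the $(m+k)$-skeleton, where $m\ge1$. Then $\theta_0,\dots,\theta_m$, extended by zero, satisfy (1) for $i<m$ on all cells. To obtain a section everywhere it suffices to fill the cycles $D'\theta_i(z)$ successively for $i\ge m$.

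**Lemma 2.1.** *Let $\dim Z\le n$. For $z'\le z$ let $G(z,z')$ be an $(n-1)$-acyclic subcomplex of a fixed complex, increasing in $z$ and decreasing in $z'$. Then there is an augmentation preserving chain map sending each $z$ into $\bigcup_{z'\le z}G(z,z')\times z'$.*

*Proof.* Filter this union by $\dim z'$. In degrees below $n$ it has the homology of the closed cell $z$. Now apply the acyclic carrier theorem. ∎

The next lemma is known; for flag complexes see [Kah].

**Lemma 2.2.** *Let $K$ be a simplicial complex. Suppose that for every set $U$ of at most $2i+2$ vertices there is a vertex $v$ with $\sigma\cup\{v\}\in K$ for all simplices $\sigma\subseteq U$ of $K$. Then $K$ is $i$-acyclic.*

*Proof.* Use induction from $i=-1$, and cover $K$ by closed stars of vertices. For $2\le t\le i+2$, an intersection of $t$ stars has the assumed property for sets of size $2i+2-t$. It is therefore $(i-t+1)$-acyclic. Stars are acyclic and any $i+2$ of them meet, so the homological nerve theorem applies. ∎

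## 3 Technicalities

For a finite pseudometric space $F$, let $P_t(F)$ be the simplicial complex of subsets of diameter at most $t$. *Metric fibers* over a complex are finite pseudometric spaces $F(z)$ with $1$-Lipschitz inclusions $F(z')\subseteq F(z)$ for $z'\le z$.

Consider a chain in the full simplex on $F$, with coefficients in any vector space. Its *$m$-content* is the least value of $\sum\rho_i^m$ over families of balls, of radii $\rho_i\ge1$, such that each simplex of the chain lies in one of the balls. The following is a discrete form of Gromov's filling inequality, proved by the method of [Gro, W].

**Lemma 3.1.** *For $j\ge m\ge1$, a $j$-cycle of $m$-content $A$ bounds a chain of $m$-content at most $C_mA$.*

*Proof.* Use induction on $m$, and let $\epsilon=\epsilon(m)$ be small. Take a family of balls carrying the cycle $y$. Let $M(x,R)$ be the sum of $\rho_i^m$ over the balls centered within $R$ of $x$. Choose $x,R$ with $M(x,R)\ge\epsilon R^m$ and $R$ maximal. Then all $\rho_i\le R/10$, and $M(x,5R)\le\epsilon(5R)^m$.

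Say that a ball *straddles* $t$ if the distance from its center to $x$ differs from $t$ by at most its radius. By averaging, for some $t\in[2R,3R]$ the straddling balls satisfy
$$\sum\rho_i^{m-1}\le2\cdot5^m\epsilon R^{m-1}.$$
Write $y=y_{\rm in}+y_{\rm out}$, where $y_{\rm in}$ consists of the simplices inside $B_t(x)$. The straddling balls carry $\partial y_{\rm in}$.

If $m=1$, there are no straddling balls, and we put $w=0$. Otherwise fill $\partial y_{\rm in}$ inside $B_{4R}(x)$ by induction. The filling $w$ has $m$-content $O(\epsilon^{m/(m-1)}R^m)$, which is at most $\epsilon R^m/2$.

The cycle $y_{\rm in}+w$ bounds inside $B_{4R}(x)$, at cost $(4R)^m$. The cycle $y_{\rm out}+w$ does not need the old balls centered within $R$ of $x$, so the total $\sum\rho_i^m$ has dropped by at least $\epsilon R^m/2$. Since $R\ge1$, repetition terminates, with total cost at most $2\cdot4^mA/\epsilon$. ∎

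Together with (1), this gives an extension result.

**Corollary 3.2.** *Let $F(z)$ be metric fibers over a subcomplex of $Z\times B$ of dimension at most $n$. Suppose that a section in the full simplices on the $F(z)$ is given on the $(m+k)$-skeleton, with values of $m$-content at most $t^m$. Then there is a section in $P_{Ct}(F(z))$ on the whole subcomplex with the same $\theta_0$, where $C=C(m,n)$.*

To pass to unbounded dimension we use the entropy $\operatorname{Ent}\mu=-\sum\mu(y)\log\mu(y)$.

**Lemma 3.3.** *Suppose that the pseudometric of $F$ has the form $\rho(y,y')=|e_y-e_{y'}|^2$ for Euclidean vectors $e_y$. For $t,\epsilon>0$, the set of probability measures*
$$K(F)=\Big\{\mu:\ t+\sum_{y,y'}\mu(y)\mu(y')\rho(y,y')<3t\,e^{\epsilon\operatorname{Ent}\mu}\Big\}$$
*contains $P_t(F)$, increases under $1$-Lipschitz inclusions, and has no homology in degrees above $2/\epsilon+1$.*

*Proof.* Only the last assertion needs proof. Let $Q(\mu)$ be the left side of the defining inequality, and put $g=\log Q-\epsilon\operatorname{Ent}$. At an interior point of the simplex, the Hessian of $-\operatorname{Ent}$ is $\|w\|^2=\sum w_y^2/\mu(y)$. On the kernel of $dQ$, the Hessian of $\log Q$ is
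$$-\frac4Q\Big|\sum w_y(e_y-\bar e)\Big|^2,\qquad \bar e=\sum\mu(y)e_y.$$
The trace of this form relative to $\|\cdot\|^2$ is at least $-2$, since $\sum\mu(y)|e_y-\bar e|^2\le Q/2$. So the Hessian of $g$ is positive definite on a subspace of codimension at most $2/\epsilon+1$.

A cycle in $K(F)$ can be pushed into the interior. Add to $g$ a small positive multiple of the convex function $-\sum\log\mu(y)$, and then a small generic linear function. We obtain a proper Morse function, bounded below, with all indices at most $2/\epsilon+1$. One of its sublevel sets contains the cycle and lies in $K(F)$. ∎

The last lemma is a parametrized relative of the topological centerpoint theorem [Kar].

**Lemma 3.4.** *For all $k,n,\epsilon$ there is $j$, and for every $\nu$ there is $r$, such that the following holds for large $Q$. Let $\Delta$ be the $j$-skeleton of the simplex on $[r]$. Let $\dim(Z\times B)\le n$, let $F(z)$ be metric fibers of size at most $Q$, and let $F(I,z)\subseteq F(z)$ increase in $I\in\Delta$ and $z$.*

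*Call $y\in F(z)$ central if it is within $Q^\epsilon t$ of each of $F(I_1,z),\dots,F(I_\nu,z)$ for some pairwise disjoint faces $I_1,\dots,I_\nu$. Then a section in $P_t(F(I,z))$ over $\Delta\times Z\times B$ yields a section over $Z\times B$, with the same trace, in $P_{Q^\epsilon t}$ of the central points.*

*Proof.* Put $\epsilon'=\epsilon/(2n+2)$, $p=\lfloor1/\epsilon'\rfloor+1$, $j=p+k$ and $a=\nu(j+1)$. Take $r>(j+2)a$.

We first cluster $F(z)$ at a scale $s$, as in [LS]. Grow a ball in steps of $s$ until its next shell has at most $Q^{-\epsilon'}$ times its size. Remove the ball, postpone the shell, and continue in what remains. Then repeat on the postponed points. After $p$ rounds nothing is left, and the clusters of one round are more than $s$ apart. Let $f$ send each cluster to its center. It moves points by at most $s_1=2sQ^{\epsilon'}\log Q$, and takes at most $p$ values on a set of diameter at most $s$. Put $s'=s+2s_1$.

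An *$s$-blocker* of $y\in F(z)$ is a set $A\subseteq[r]$ with $|A|\le a$ such that $y$ is farther than $s$ from $F(I,z)$ for every face $I$ disjoint from $A$. Let $K_s(I,z)$ be $P_s$ of the points all of whose $s$-blockers meet $I$. Let $K_s^0(z)$ be $P_s$ of the points with no $s$-blocker. These complexes increase in $s,I,z$, and the given section lies in $K_t$. Let $\mathcal G_s(z)$ be the complex of cochains over $\Delta$ with values in $C_*(K_s(\cdot,z))/C_*(K_s^0(z))$.

We claim that $\mathcal G_s(z)\to\mathcal G_{s'}(z)$ is zero on homology in degrees at least $-k$. An $s'$-blocker of $f(y)$ is an $s$-blocker of $y$. Thus $\sigma\in K_s(I,z)$ implies $\sigma\cup f\sigma\in K_{s'}(I,z)$, and likewise for $K^0$. The inclusion is therefore homotopic to $f$, by a homotopy independent of $I$. So on homology it factors through the part of $\mathcal G_{s'}(z)$ spanned by simplices $\sigma$ of dimension less than $p$.

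Filter this part by $\dim\sigma$. A simplex $\sigma\notin K^0_{s'}(z)$ contributes the relative cochains of $(\Delta,\Delta_\sigma)$. Here $\Delta_\sigma$ is the $j$-skeleton of the nonempty union of the simplices $[r]\setminus A$, over blockers $A$ of vertices of $\sigma$. Any $j+2$ of these simplices meet, so the union is $j$-acyclic. The contribution thus has homology only in degree $\dim\sigma-j<-k$. This proves the claim.

Our section defines a section of $\mathcal G_t\otimes\mathcal F$. By the claim and the Künneth formula we can make it vanish on one more skeleton each time we pass from $s$ to $s'$. After $n+1$ steps the scale is at most $Q^\epsilon t$, and the original section has become equivalent to one in $K^0$. Restrict it to a vertex of $\Delta$. A point with no blocker is central, since the faces $I_1,\dots,I_\nu$ can be chosen greedily. ∎

## 4 Gaussian steps

The *cubical approximation* of an affine cell in general position in $\mathbb R^d$ is the sum of those cubes of $\mathbb Z^d$, of the same dimension, whose dual cubes it meets. This is a chain map, and it commutes with integer translations. An $i$-cell of diameter $R$ gives at most $d^i(R+2)^i$ cubes.

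Fix $0<\delta<1/10$ and positive integers $m',q,M$. For large $d$ put
$$u=d^{q+1},\qquad \Lambda=u\,d^{1/2+\delta}.$$
Let $g,g_0,\dots,g_i$, with $i\le m'$, be independent standard Gaussian vectors in $\mathbb R^d$. Let $\tau$ be an affine simplex of dimension at most $m'$ and diameter at most $1$. Consider the random affine cell
$$\Delta^i\times\tau\to\mathbb R^d,\qquad(\alpha,p)\mapsto p+\Lambda\sum\alpha_lg_l.\tag{2}$$
Let $\mathcal V$ be the vertex set of the cubical approximations of all its faces. If all $|g_l|\le d$, then $|\mathcal V|$ is bounded by a power of $d$. Write $\lfloor x\rceil$ for the nearest lattice point, and $A_Sf(x)$ for the average of $f(x+s)$ over $s\in S$.

**Lemma 4.1.** *There is $C$ such that, with probability tending to $1$, a set $S$ of $d^C$ independent samples of $\lfloor ug\rceil$ has the following property. Its elements have length at most $2u\sqrt d$. For every Hilbert space valued $f$ on $\mathbb Z^d$ with $\|f\|_\infty\le1$, and every $\tau$ and $i$, with probability at least $1-d^{-M}$ there is a subspace of dimension at most*
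$$d^{\,q+3+(1/2+2\delta)(m'+1)}$$
*that is within $d^{-q}$ of $A_Sf(x)$ for all $x\in\mathcal V$.*

*Proof.* The length bound is standard. The function $\bar f(x)=\mathbb Ef(\lfloor x+ug\rceil)$ on $\mathbb R^d$ is $1/u$-Lipschitz.

We first compare $A_Sf$ with $\bar f$. The operator $Tf=A_Sf-\bar f$ is a convolution on $\mathbb Z^d$. As for random Cayley graphs [AR], apply Hoeffding's inequality on a net of the dual torus with $\exp O(d\log d)$ points. For any prescribed $C_1$ this gives $\|T\|_{\ell^2\to\ell^2}\le d^{-C_1}$, once $C$ is large.

Let $\zeta$ be the mean of the vectors $\Lambda g_l$. Fix $v\in\mathbb Z^d$, and let $\varphi$ be the density of $\zeta+v$. Outside a set of exponentially small probability, $\varphi$ varies by a factor at most $2$ on unit cubes. For $x=\lfloor\zeta\rceil+v$ and a step $s$ from either distribution, we have $|\log\varphi(x+s)-\log\varphi(x)|\le1$ except with probability $\exp(-d^\delta)$.

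Cut $\mathbb Z^d$ into shells on which $\lfloor\log\varphi\rfloor$ is constant. To estimate $Tf$ on a shell, replace $f$ by its restriction to that shell and its two neighbors. Summing the resulting $\ell^2$-estimates gives
$$\mathbb E\|Tf(\lfloor\zeta\rceil+v)\|^2=O(d^{-2C_1}).$$
Now $\zeta$ is independent of the differences $g_l-g_{l'}$. Given these differences and $\zeta-\lfloor\zeta\rceil$, the set $\mathcal V$ is a fixed set translated by $\lfloor\zeta\rceil$. Apart from the exceptional set above, this conditioning changes the law of $\lfloor\zeta\rceil$ by a bounded factor. For large $C_1$, Markov's inequality and a union bound give $\|Tf\|\le d^{-q}/2$ on $\mathcal V$, except with probability $o(d^{-M})$.

It remains to approximate $\bar f$. Fix $p\in\tau$. Every point of $\mathcal V$ is within $3\sqrt d$ of a point $p+\Lambda t\sum v_lg_l$, where $t\in[0,1]$ and $v\in\mathbb R^{i+1}$ is a unit vector. Let $\Phi_t(v)$ be the value of $\bar f$ there. Except with exponentially small probability, all $|g_l|\le2\sqrt d$. We may then restrict $t$ and $v$ to nets of mesh $d^{-q-2}$, with total error $o(d^{-q})$.

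For fixed $t$, the Hermite expansion gives
$$\mathbb E\langle\Phi_t(v),\Phi_t(v')\rangle=\sum_{n\ge0}w_n\varrho^{\,n}\langle v,v'\rangle^n,\qquad\varrho=\frac{\Lambda^2t^2}{\Lambda^2t^2+u^2},$$
with $w_n\ge0$ and $\sum w_n\le1$. The terms with $n>d^{1+3\delta}$ contribute at most $\exp(-d^\delta/2)$. For the others, use Carne's formula [Car]: $x^n$ is the expected value of the Chebyshev polynomial $T_{|X_n|}(x)$, where $X_n$ is simple random walk. Truncating at degree $d^{1/2+2\delta}$ costs at most $2\exp(-d^\delta/2)$.

Thus the above kernel is uniformly within $3\exp(-d^\delta/2)$ of a symmetric kernel of rank at most $(d^{1/2+2\delta}+1)^{m'+1}$. Let $\Pi$ be the projection onto the null space of the latter, as a matrix on the net of vectors $v$. The net has polynomial size, so $\mathbb E\|\Pi\Phi_t\|^2$ decays faster than every power of $d$. The entries of $(1-\Pi)\Phi_t$ span a space of dimension at most that rank. Add these spaces over the net of values $t$. ∎

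## 5 The main construction

Fix $2/3<\gamma<1$. Let $\mathcal C$ be the class of finite connected graphs of degree at most $3$ whose balls of radius $r\ge1$ have at most $10r\exp(r^\gamma)$ vertices. In this section we build from $H_1,\dots,H_N\in\mathcal C$ a new graph $H\in\mathcal C$.

Fix $a$ with $1/\gamma-1<a<1/2$, and put $\delta=(1/2-a)/10$. Given $k\ge0$, choose the following integers in order.

- Take $m_0>k/\delta$, and put $\kappa=m_0+k$ and $q=2\kappa+2$.
- Take $m$ so large that, with $m'=m+k$,
$$3q+4+(\tfrac12+2\delta)(m'+1)\le(\tfrac12+3\delta)m.\tag{3}$$
- Put $M=(2m'+3)(m'+1)+1$.
- Take $j$ from Lemma 3.4, for dimension $2m'+k$ and $\epsilon=\delta/(\kappa+1)$. Put $h=j+m'+1$.

Let $N$ be large, and put $n=N+k$, $d=2n+1$, $\ell=\lceil d^a\rceil$ and $W=\Lambda d^2$. Choose independent sets $S_1,\dots,S_h$ as in Lemma 4.1. Let $\Sigma$ be their union with the standard basis. With high probability all samples are distinct, and distinct subsets of $\Sigma$ with at most $j+2m'$ elements have distinct sums. We assume this.

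**Step (1): the grid.** Let $s'\ge1$ and $X=\prod_{i=1}^NP_{s'}(H_i)$. Let $X'$ be the barycentric subdivision of its $n$-skeleton, with the path metric of regular unit simplices. Its degree is bounded independently of the $H_i$.

Color its vertices with boundedly many colors, using distinct colors on the vertices of all simplices meeting any one ball of radius $3$. Send the colors to points in general position in $\mathbb R^d$, and extend affinely. The resulting map $\iota$ is injective on these balls. There are finitely many local configurations. So, for any $\epsilon_0\in(0,1)$, we can multiply $\iota$ by a constant independent of the $H_i$ and obtain
$$\operatorname{dist}(p,p')\le3,\quad|\iota p-\iota p'|\le3W\quad\Longrightarrow\quad\operatorname{dist}(p,p')\le\epsilon_0.\tag{4}$$

A *grid point* is a class of pairs $(x,p)\in\mathbb Z^d\times X'$ with $|x-\iota p|\le W$, where $(x,p)\sim(x,p')$ if $\operatorname{dist}(p,p')\le1$. For fixed $p$, the map $x\mapsto[x,p]$ is the *chart* at $p$. For $s\in\Sigma$, an *$s$-step* joins $[x,p]$ to $[x+s,p']$ when $\operatorname{dist}(p,p')\le1$. By (4), these notions are well defined, and each grid point has at most one $s$-step in each direction.

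**Step (2): the heads.** Let $T$ be a rooted binary tree of depth $O(\log d)$ with leaf set $\Sigma$. Let $T_\ell$ be $T$ with every edge subdivided into $\ell$ edges. A vertex of the graph $\widehat H$ is a grid point together with $2\kappa$ vertices of $T_\ell$, called *heads*. An edge either moves one head along $T_\ell$, or makes an $s$-step while some head is at the leaf $s$. This graph is finite and connected, and has degree at most $10\kappa$.

**Lemma 5.1.** *If $\epsilon_0$ is small in terms of $k,N,s'$, then balls of radius $r\ge1$ in $\widehat H$ have at most $\exp(Ar^\gamma)$ vertices, where $A$ depends only on $k$.*

*Proof.* For $r<\ell$, each head can reach at most one leaf, determined by its starting position. So there are at most $(2r)^C$ possibilities for the heads and for $x\in\mathbb Z^d$, with $C=C(k)$.

For $r\ge\ell$, the numbers $|T_\ell|$, $|\Sigma|$ and $W$ are at most $r^C$. A path of length $r$ visits $O(r/\ell)$ leaves and moves $x$ by at most $rW$. The logarithm of the number of possibilities is therefore
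$$O\big(\min(r/\ell,d)\log r\big)=O\big(r^{1/(1+a)}\log r\big)=O(r^\gamma).$$

Finally, $p$ moves by at most $\epsilon_0r$, and different grid points over the same $x$ have representatives more than $1$ apart. A ball of radius $R$ in $X'$ contains at most $\exp(C'R^\gamma)$ such representatives, where $C'=C'(k,N,s')$. Choose $\epsilon_0$ with $C'\epsilon_0^\gamma\le1$. ∎

**Step (3): reducing the degree.** Replace each vertex of $\widehat H$ by a path with one vertex for each incident edge. Then subdivide all edges a large number of times, depending only on $k$. By Lemma 5.1 the resulting graph $H$ belongs to $\mathcal C$.

We regard the vertices of $\widehat H$ as vertices of $H$. There is $s_k\ge1$, depending only on $k$, such that distance at most $\kappa$ in $\widehat H$ implies distance at most $s_k$ in $H$. Define $\mathrm{pr}_i:H\to H_i$ by passing to a nearest vertex of $\widehat H$, then to a representative $p$ of its grid point, and then to the $i$-th coordinate of a vertex of the cell of $X$ containing $p$. These maps are Lipschitz, with constants independent of $H_1,\dots,H_N$.

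Let $\mathcal K$ be the complex of all cubes of dimension at most $j+2m'$ that lie in a chart and are spanned by distinct steps from $\Sigma$. A cube is *standard* if all its steps are basis vectors.

**Lemma 5.2.** *There is an augmentation preserving chain map from the $\kappa$-skeleton of $\mathcal K$ to $P_{s_k}(H)$ that sends every cube to $O(\ell^\kappa(\log d)^{2\kappa})$ simplices.*

*Proof.* Let $w'\le w$ be cubes with step sets $J'\subseteq J$. Let $T_J\subseteq T$ be the subtree spanned by the root and $J$. Let $G(w,w')\subseteq T_J^{2\kappa}$ consist of the head positions that occupy every leaf in $J'$.

This is the intersection of the sets $A_s=\{\text{some head is at }s\}$, for $s\in J'$. For nonempty $I\subseteq J'$, the pair $(T_J^{2\kappa},\bigcup_{s\in I}A_s)$ is the $2\kappa$-th power of $(T_J,I)$. So each such union is $(2\kappa-2)$-acyclic. Induction with the Mayer–Vietoris sequence shows that $G(w,w')$ is $(2\kappa-|J'|-1)$-acyclic.

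Lemma 2.1 now sends $w$ to $O((\log d)^{2\kappa})$ cells. Subdividing $T$ cuts each into at most $\ell^\kappa$ unit cubes, whose vertices are within distance $\kappa$ in $\widehat H$. Map each unit cube into the simplex on its vertices, using acyclic carriers. ∎

## 6 Compressing a section

A *$V$-correspondence* over $P_s(H)\times B$ consists of:

- a graph $Y$ and a map $\pi$ from its vertices to those of $H$, sending adjacent vertices to points at distance at most $V$;
- increasing sets $F(z)$ of at most $V$ vertices of $Y$, such that $\pi F(\sigma\times b)$ lies within distance $V$ of $\sigma$.

For a spanning subgraph $Y'$ and a vertex set $F$, let $\operatorname{comp}(Y',F)$ be the set of components of the subgraph induced on $F$. For a finite set $L$, let $J(L)$ be the augmentation $\mathbb F_2[L]\to\mathbb F_2$, as a complex in degrees $1$ and $0$.

Now let $H$ be the graph of Section 5, with a $V$-correspondence over $P_{s_k}(H)\times B$. For a cell $\sigma$ of $X$, define the *window* $F'(\sigma\times b)$ as follows. It is the union of the sets $F(z\times b)$ over all simplices $z$ having a vertex of $\widehat H$ whose grid point lies in the chart at a point of $\sigma\cap X'$.

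There is $V'=V'(k,N,s',V)$, **independent of $H_1,\dots,H_N$**, with three properties: windows have size at most $V'$, the maps $\mathrm{pr}_i\pi$ are $V'$-Lipschitz, and $\mathrm{pr}_i\pi F'(\sigma\times b)$ lies within $V'$ of the $i$-th factor of $\sigma$.

**Proposition 6.1.** *Let $N$ be large in terms of $k,c,V$. Let $\dim B\le k$, and let $\mathcal F$ have length $k$. Let $Y_1,\dots,Y_N$ be spanning subgraphs of $Y$, with each edge of $Y$ missing from at most $c$ of them. If $\theta$ is a section in $\operatorname{comp}(Y,F)$, then some section of $\mathcal F$ over $X\times B$ has the same trace as $\theta$ and becomes null in*
$$J(\operatorname{comp}(Y_1,F'))\otimes\dots\otimes J(\operatorname{comp}(Y_N,F'))\otimes\mathcal F.$$

*Proof.* On a finite vertex set $E$ of $Y$, let $\rho_E(y,y')$ count the indices $i$ for which $y,y'$ lie in different elements of $\operatorname{comp}(Y_i,E)$. This pseudometric is a squared Euclidean distance. It decreases as $E$ grows, and it is at most $c$ on edges inside $E$. Below, implied constants may depend on $k,c,V$, but exponents of $d$ depend only on $k$.

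**Step (1): a section over $\mathcal K$.** Lift $\theta$ to the disjoint union of the full simplices on the components of $F(z)$, and pull it back by Lemma 5.2. Let $F_1(w\times b)$ be the union of the sets $F(z\times b)$ over the simplices $z$ used for faces of $w$ of dimension at most $\kappa$. Then
$$|F_1|=O(\ell^\kappa(\log d)^{2\kappa})\le d^\kappa.$$
Every simplex in the pulled back section has $\rho_{F_1}$-diameter at most $cV$, so its values have $m_0$-content $O(|F_1|)$. Corollary 3.2 gives a section over $\mathcal K\times B$ in $P_{\ell d^\delta}(F_1)$, with the same trace.

**Step (2): central values.** Choose $\nu$ large in terms of $k$, and take $r$ and $\Delta$ from Lemma 3.4. Let $\mathcal A$ be the set of arrays $(s_{e,i})$ with $e\le r$, $i\le h$ and $s_{e,i}\in S_i$. Let $\Delta_{\mathcal A}$ be the $m'$-skeleton of the simplex on $\mathcal A$. Let $\mathcal Q$ consist of the standard cubes of dimension at most $m'$ that lie within $W/2$ of $\iota p$ in the chart at some $p$.

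Let $\operatorname{St}_i$ be the star with leaf set $S_i$. A *shift cell* is a cell of $\prod_i\operatorname{St}_i$ with at least one coordinate at a leaf. A standard cube times a shift cell determines a cube of $\mathcal K$, when its dimension is at most $j+2m'$: leaf coordinates translate the cube, and edge coordinates add directions.

By acyclic carriers, map each cell $I\times A$ of $\Delta\times\Delta_{\mathcal A}$ into the product of the simplices on the sets $\{s_{e,i}:e\in I,\ s\in A\}$, for $i\le h$. Then map the chains of the $i$-th simplex to $\operatorname{St}_i$, sending vertices to leaves. Since $h>j+m'$, only shift cells occur. We obtain a chain map
$$\Delta\times\Delta_{\mathcal A}\times\mathcal Q\longrightarrow\mathcal K.$$

For $z=A\times w\times b$, let $F(I,z)$ be the union of the sets $F_1(w'\times b)$ over the following cubes $w'$ of dimension at most $\kappa$: a face of $w$ times a shift cell using only the rows $I$ of arrays in $A$. The union of the $F(I,z)$ over $I$ has size at most $d^{\kappa+1}$; give it its own pseudometric $\rho$.

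Pull back the section and apply Lemma 3.4. With $t=\ell d^{2\delta}$, we get a section $\theta'$ over $\Delta_{\mathcal A}\times\mathcal Q\times B$, with the same trace, in $P_t$ of the central points.

**Step (3): random cells have small content.** Subdivide $X'$ into simplices $\tau$ whose images under $\iota$ have diameter at most $1$. Over $\tau\times b$ we use the pseudometric $\rho$ of the window $F'(\sigma\times b)$, where $\sigma$ is the smallest cell of $X$ containing $\tau$.

Give $\Omega=\mathbb R^d\times\mathcal A$ the product of the Gaussian and uniform measures, and regard finite sets $\omega\subset\Omega$ as simplices. Formula (2) maps $\omega\times\tau$ into $\mathbb R^d$. Call a cell $\omega\times\tau\times b$ of dimension at most $m'$ *regular* if its Gaussian vectors have length at most $d$ and all faces of (2) are in general position.

On regular cells, apply the Alexander–Whitney diagonal to $\omega$, using a Borel order of $\Omega$. Project one copy to $\Delta_{\mathcal A}$. Apply cubical approximation to the other copy times $\tau$, and lift it to $\mathcal Q$ by the chart at a point of $\tau$. This chain map pulls $\theta'$ back to a section $\theta''$. Call a cell *small* if it is regular and the value of $\theta''$ there, as a chain on its own vertices, has $m$-content at most $(\ell d^{1/2+7\delta})^m$.

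We claim that, for fixed $\tau,b$ and independent random points of $\omega$, the cell is small with probability $1-O(d^{-M})$.

Work in the chart at a point of $\tau$. Let $\mathbf s$ consist of $(j+1)(m'+1)$ independent uniform elements from each $S_i$. Let $F^*(x,\mathbf s)$ be the union of the sets $F_1(w'\times b)$, where $\dim w'\le\kappa$ and $w'$ is a standard cube containing $x$ times a shift cell using $\mathbf s$. Call a point $y$ of the window *popular at $x$* if
$$\mathbb P\big(\rho(y,F^*(x,\mathbf s))\le2t\big)\ge1/d.$$

Condition on the Gaussian vectors. They determine polynomially many cubes $w$. A central point over one of them is within $t$ of some $y\in F(I_1,z)$ that is within $2t$ of each of $F(I_2,z),\dots,F(I_\nu,z)$. The sets $F(I_l,z)$ depend on disjoint rows, so they are independent. If $y$ is popular at no vertex of $w$, this event has conditional probability at most $(2^{m'}/d)^{\nu-1}$. There are $O(d^\kappa)$ choices of the faces $I_l$ and of $y$. So for large $\nu$, except with probability $d^{-M}$, every central point involved is within $t$ of a point that is popular at some $x\in\mathcal V$.

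The kernel $e^{-\rho/t}$ is positive definite. Choose unit vectors $\psi(y)$ with
$$\langle\psi(y),\psi(y')\rangle=e^{-\rho(y,y')/t}.$$
There are boundedly many patterns for a shift cell using $\mathbf s$. For one pattern, sum $\psi$ over the corresponding sets $F_1$ at $x$, and take the expectation. The result has the form $A_{S_i}f(x)$, because a leaf coordinate is an independent translation. Here $\|f\|_\infty=O(d^{2\kappa})$, and we put $f=0$ where the cubes could leave the chart.

After normalizing, we have boundedly many functions $A_{S_i}f$ with $\|f\|_\infty\le1$. Whenever $y$ is popular at $x$, one of them satisfies
$$\langle\psi(y),A_{S_i}f(x)\rangle\ge2d^{-q}.$$
Apply Lemma 4.1 to each function and add the resulting subspaces. Except with probability $O(d^{-M})$, every $y$ popular at a point of $\mathcal V$ has $\psi(y)$ projecting onto this sum with norm at least $d^{-q}$.

Polynomially many points with pairwise distances at least $td^\delta$ have Gram matrix of norm at most $2$. Hence a $td^\delta$-separated set of these popular points has size at most $2d^{2q}$ times the dimension of the sum. By (3), this is at most $d^{(1/2+3\delta)m}$. That many balls of radius $O(td^\delta)$ carry the value of $\theta''$. The claim follows.

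**Step (4): choosing small cells coherently.** Fix $z'=\tau\times b$ of dimension at most $m'$. For $|\omega|\le m'+1$, complete $\omega$ by independent random points to a set of size $m'+1$. Let $p(\omega)$ be the probability that the completion has a nonempty subset $\omega'$ for which $\omega'\times z'$ has dimension at most $m'$ and is not small.

Put $\epsilon=d^{-2m'-3}$. Call $\omega$ *good for $z'$* if $p(\omega)\le\epsilon^{m'+1-|\omega|}/2$. The empty set is good, by Step (3) and the choice of $M$. By Markov's inequality, a good set of size at most $m'$ stays good after adding a random point, except with probability $\epsilon$.

For any $z=\tau\times b$, let $G(z)$ be the complex of finite sets all of whose subsets of size at most $m'+1$ are good for all faces $z'\le z$ of dimension at most $m'$. Given $2(n+k)$ vertices, the condition of Lemma 2.2 imposes $O(d^{2m'+1})$ requirements on a new point. A random point satisfies them all with positive probability. Thus $G(z)$ is $(n+k-1)$-acyclic.

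Let $\mathcal Z$ be the $(n+k)$-skeleton of $\bigcup_zG(z)\times z$. All its cells of dimension at most $m'$ are small. Lemma 2.1 gives a chain map
$$\chi:X'\times B\longrightarrow\mathcal Z$$
that sends each cell to cells lying over its faces.

**Step (5): extension to all dimensions.** For a cell of $\mathcal Z$, let $F_2$ be the set of vertices used by $\theta''$ on its faces of dimension at most $m'$, with the window pseudometric. Then $|F_2|\le d^{C_2}$, where $C_2=C_2(k)$.

Corollary 3.2 extends $\theta''$ to any skeleton of fixed dimension, with values in $P_{t'}(F_2)$, where $t'=O(\ell d^{1/2+7\delta})$. Take that dimension large, and use (1) and Lemma 3.3 with $\epsilon=\delta/C_2$. We obtain a section over all of $\mathcal Z$ in $K(F_2)$, with unchanged augmentation. Every $\mu\in K(F_2)$ satisfies
$$\sum\mu(y)\mu(y')\rho(y,y')\le3t'd^\delta<N/3,$$
because $a+1/2+8\delta<1$. So for some $i$, an element of $L_i=\operatorname{comp}(Y_i,F')$ has $\mu$-mass greater than $1/2$.

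Consider the pairs $(\mu,\xi)\in K(F_2)\times(L_1*\dots*L_N)$ such that every component in the support of $\xi$ has mass greater than $1/2$. These spaces depend functorially on the cell. Their projections to $K(F_2)$ are homotopy equivalences: the fibers are simplices, and the normalized weights $\max(\mu(C)-1/2,0)$ give a continuous section. We therefore get a section in the join $L_1*\dots*L_N$.

Pull it back by $\chi$. The trace is still that of $\theta$. Indeed, over $\{v\}\times B$ its augmentation is equivalent to a pullback of that of $\theta'$. The chain map involved has the carrier
$$b\mapsto\Delta_{\mathcal A}\times(\text{the $m'$-skeleton of a box in the chart at $v$})\times b,$$
which is $k$-acyclic. So it is homotopic to an inclusion at a vertex.

The cone of the augmentation of the join is $J(L_1)\otimes\dots\otimes J(L_N)$. Thus a section in the join is a null-homotopy of its own augmentation in $J(L_1)\otimes\dots\otimes J(L_N)\otimes\mathcal F$. This system has length $n$, so the section of $\mathcal F$ and its null-homotopy both extend by zero from the $n$-skeleton to $X\times B$. ∎

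## 7 The transfinite induction

A *modulus* consists of integers $V,R_1,R_2,\dots$ and finite sets $E_0,E_1,\dots$ of countable ordinals. A *labeling of duration $T$* of a $V$-correspondence consists of:

- partitions $\mathcal P_1,\dots,\mathcal P_T$ of the vertices of $Y$, such that every class of $\mathcal P_t$ has at most $R_t$ images under $\pi$;
- labels $\lambda_t(e)\in E_t$ on the edges, for $0\le t\le T$, such that $\lambda_t(e)\le\lambda_{t-1}(e)$, with strict inequality if $\mathcal P_t$ separates the ends of $e$.

**Proposition 7.1.** *For every $k$ and every modulus there are $H\in\mathcal C$ and $T$ with the following property. For every $B$, every $\mathcal F$ of length $k$, and every $V$-correspondence over $P_{s_k}(H)\times B$ with a labeling of duration $T$, all sections in $\operatorname{comp}(Y,F)$ have null trace.*

*Proof.* We may assume that all labels are at most $\max E_0$. We use induction, simultaneously for all $k$, on the least $\alpha$ with $\max E_0<\omega^\alpha$. This $\alpha$ is zero or a successor.

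If $\alpha=0$, no edge is cut by $\mathcal P_1$. Take $T=1$, and let $H$ be a path with more than $(2V+1)R_1$ vertices. A section splits into a sum of sections, one for each class of $\mathcal P_1$. Each summand vanishes over some $\{v\}\times B$, so its trace is null.

Now let $\alpha=\beta+1$, and choose an integer $c$ with $\max E_0<\omega^\beta c$. Write each label as $\omega^\beta l+\lambda'$, with *quotient* $l<c$ and *remainder* $\lambda'<\omega^\beta$. Choose $N$ as in Proposition 6.1, put $s'=s_{k+N}$, and take the constant $V'$ of Section 6.

We choose graphs $H_i$ and times $0=t_0<t_1<\dots<t_N$ successively. Write $X_i=P_{s'}(H_i)$. At step $i$, form a new modulus. Its first entry is $V'$ times the number of cells of $X_1\times\dots\times X_{i-1}$. Its other entries are the numbers $R_{t_{i-1}+t}$ and the sets of remainders of $E_{t_{i-1}+t}$. The induction hypothesis, for length $k+N$, supplies $H_i$ and a duration $t_i-t_{i-1}$. Let $H$ be the graph built from $H_1,\dots,H_N$, and put $T=t_N$.

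Consider a labeled correspondence and a section $\theta$. We may replace $B$ by its $k$-skeleton. Let $Y_i$ consist of the edges whose labels at times $t_{i-1}$ and $t_i$ have the same quotient. Each edge is missing from fewer than $c$ of these subgraphs, so Proposition 6.1 applies. Let $\xi_0$ be the section of $\mathcal F$ it provides.

Enlarge the windows to sets $F'_i$ by taking the union over all cells in the first $i-1$ coordinates. Put
$$J_i=J(\operatorname{comp}(Y_i,F'_i)),\qquad B_i=X_{i+1}\times\dots\times X_N\times B,\qquad\mathcal F_i=J_{i+1}\otimes\dots\otimes J_N\otimes\mathcal F.$$
Then $\mathcal F_i$ is a coefficient system of length $k+N$ on $B_i$. Let $\xi_i$ be the restriction of $\xi_0$ to $B_i$, obtained by fixing vertices in the first $i$ coordinates. We know that $\xi_0$ is null in $\mathcal F_0$.

Suppose that $\xi_{i-1}$ is null in $\mathcal F_{i-1}=J_i\otimes\mathcal F_i$. The component of a null-homotopy in degree $1$ of $J_i$ is a section in $\operatorname{comp}(Y_i,F'_i)$ over $X_i\times B_i$, with coefficients $\mathcal F_i$ and trace $\xi_i$. The triple $(Y_i,\mathrm{pr}_i\pi,F'_i)$ is a correspondence for the modulus chosen at step $i$. The remainders of the labels between times $t_{i-1}$ and $t_i$ form a labeling of it. By the choice of $H_i$, the section $\xi_i$ is null in $\mathcal F_i$.

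Finally $\xi_N$, which represents the trace of $\theta$, is null in $\mathcal F$. ∎

## 8 The graph $G$

We collect the graphs of $\mathcal C$ into a single graph, following the scheme of [CE].

**Proposition 8.1.** *There is an edge-colored graph $G$ of dense holonomy that contains every graph of $\mathcal C$ and has growth $O(r^3\exp r^\gamma)$. The space $X_G$ is a Cantor set, the action on it is stable, and its orbits are copies of the graphs in $X_G$.*

*Proof.* Enumerate $\mathcal C$ as $H^1,H^2,\dots$. We define finite rooted graphs $G_n$, and put $b_n=2^{n+4}|G_n|$ and $b_0=0$. The *core* $C_n$ is $H^n$ with a pendant path of length $|H^n|+10b_{n-1}$. The free end of this path is the root.

For $i=1,\dots,n-1$ in turn, choose a maximal $b_i$-separated set $D_{n,i}$ among the vertices of $C_n$ that are at distance at least $b_i$ from the root and in no earlier set. To obtain $G_n$, join each point of $D_{n,i}$ by an edge to the root of a new copy of $G_i$.

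Every vertex of $C_n$ starts a geodesic with $5b_i$ vertices. At most $2b_i$ of these are too close to the root, and fewer than $2b_i$ belong to earlier sets. So every vertex is within $6b_i$ of $D_{n,i}$. We can thus form an increasing union $G_\infty=\bigcup G_n$, in which each $G_i$ occurs within bounded distance of every vertex.

The ball of radius $r$ about the root of $C_n$ has at most $2(r+1)$ vertices. At most a fraction $2/b_i$ of them lie in $D_{n,i}$. Hence the ball about the root of $G_n$ has at most $4(r+1)$ vertices. A ball of radius $r$ in $G_\infty$ meets at most $r+1$ of the cores on the chain of ancestors of its center. It contains $O(r\exp r^\gamma)$ vertices of each, and each such vertex carries at most one attached copy. This gives the growth bound.

By [AGHR], a graph of bounded degree has a finite vertex coloring that is *nonrepetitive*: no simple path with $2l$ vertices has equally colored halves. Color $G_\infty$ in this way, and color its edges properly. Record each vertex color by a pendant edge, using new edge colors. Take a minimal subset of the resulting type space, and let $G$ be a graph in it. Then $G$ has dense holonomy, has the stated growth, and contains every $H^i$.

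No graph in $X_G$ has a nontrivial colored automorphism, by the following argument from [E]. Such an automorphism $f$ has no fixed vertex, as the edge-coloring is proper. Ignore the added pendant edges, and choose a vertex $x_1$ of least displacement $l$. Let $x_1,\dots,x_l,fx_1$ be a geodesic. Then $x_1,\dots,x_l,fx_1,\dots,fx_l$ is a simple path, by the minimality of $l$. Its halves are equally colored, which is impossible.

A group element therefore fixes a point of $X_G$ exactly when its path returns to the root, which is a clopen condition. It follows that the action is stable and that its orbits are the graphs themselves. The space is infinite and minimal, so it is a Cantor set. ∎

## 9 Slow growth

**Theorem 1.** *Let a finitely generated group act stably on a compact zero-dimensional metrizable space. Suppose that the balls in its Schreier graphs have at most $C\exp(r^\gamma)$ vertices, where $\gamma<1/6$. Then the orbit relation has a closed exhaustion and embeds continuously into $E_0$.*

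*Proof.* We use a weighted form of ball carving [LS]; compare [GMRS]. Take $\gamma<\alpha<1/6$ and a large $r_0$. Put $r_{j+1}=r_j^2$ and $K_j=r_j^{2\alpha}$.

For $0\le j\le n$ we construct clopen partitions $\mathcal P_{n,j}$ of the orbits into pieces of bounded diameter. Let $N_{n,j}$ be the set of points whose $r_j$-ball meets two pieces. We maintain that each point lies in $N_{n,j}$ for at most $K_j$ values of $n$. The construction is by induction on $n$, and for fixed $n$ by downward induction on $j$. The partition $\mathcal P_{n,n}$ consists of singletons.

Suppose that $\mathcal P_{n,j+1}$ is given. Write $r=r_j$, $K=K_j$, $\epsilon=1/(100K)$ and $R=300rK^2$. Give $x$ the weight
$$\Phi(x)=2^{\#\{n'<n:\ x\in N_{n',j}\}}\le2^K.$$
Start with $U$ equal to the whole space. For a point $x\in U$ whose $r$-ball meets two pieces of $\mathcal P_{n,j+1}$, choose the least $t\in\{r,3r,5r,\dots\}$ with
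$$\Phi(U\cap B_{t+r}(x))\le(1+\epsilon)\Phi(U\cap B_{t-r}(x)).$$
Since $\log|B_{r^2}(x)|=o(K)$, we have $t+r\le R$. Make $B_t(x)$, minus the balls carved earlier, a new piece. Remove $B_{t+r}(x)$ from $U$. By stability, a finite clopen coloring separates points at distance at most $4R$. We carry out this procedure one color at a time. The new pieces and the remainders of the old ones form $\mathcal P_{n,j}$.

The set $N_{n,j}$ is contained in the union of the shells $U\cap(B_{t+r}(x)\setminus B_{t-r}(x))$, and the inner sets $U\cap B_{t-r}(x)$ are disjoint. For a point $y$ put
$$\Psi=\sum_{x\in B_{r^2/2}(y)}e^{-\operatorname{dist}(x,y)/R}\,\Phi(x).$$
The same sum over $B_{r^2}(y)\setminus B_{r^2/2}(y)$ is at most $1$, because $1-4\alpha>2\alpha$. Updating $\Phi$ therefore multiplies $\Psi+1$ by at most $1+e^2\epsilon$. It changes $\Psi$ only if $y\in N_{n,j+1}$, which happens at most $K_{j+1}=K^2$ times. So at all times
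$$\Phi(y)\le\Psi\le\exp\big(o(K)+e^2K/100\big)<2^K.$$
This completes the induction.

Each edge is cut by at most $K_0$ of the partitions $\mathcal P_{n,0}$. Viewed as relations, the intersections $\bigcap_{n'\ge n}\mathcal P_{n',0}$ form a closed exhaustion. The orbit relation is the liminf of clopen finite relations, so it embeds continuously into $E_0$ by [KJ, Theorem 2.23]. ∎

## 10 The main theorem

**Theorem 2.** *For every $\gamma>2/3$ there is an edge-colored graph $G$ of dense holonomy and of growth $O(\exp r^\gamma)$ such that the action on the Cantor set $X_G$ is minimal and stable, and its orbit relation has no closed exhaustion. In particular, this action is not topologically orbit equivalent to any $\mathbb Z$-action, and its orbit relation does not embed continuously into $E_0$.*

*Proof.* Define $\mathcal C$ using an exponent strictly between $2/3$ and $\min(\gamma,1)$, and take $G$ from Proposition 8.1. Suppose that $K_1\subseteq K_2\subseteq\dots$ is a closed exhaustion. Let $\mathcal E\subset X_G\times X_G$ be the compact set of edges of the orbits.

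The set $K_t\cap\mathcal E$ is a decreasing intersection of symmetric clopen subsets of $\mathcal E$. If all of these contained arbitrarily long simple paths, compactness and stability would give an infinite simple path in $K_t$. So one of them, $U_t$, has components of size at most some $R_t$. Let $\mathcal P_t$ be the partition into these components.

Every edge lies in all but finitely many $U_t$. Consider the tree of finite increasing sequences $(t_1,\dots,t_l)$ such that some edge lies outside $U_{t_1}\cup\dots\cup U_{t_l}$. By compactness it has no infinite branch, so its nodes have countable ordinal ranks. Let $\lambda_t(e)$ be the rank of the sequence of all $t'\le t$ with $e\notin U_{t'}$. For each $t$ these labels take values in a finite set $E_t$. They never increase, and they drop whenever $\mathcal P_t$ cuts $e$.

Every $H\in\mathcal C$ occurs in $G$, and inherits the partitions and labels. Put $Y=H$, $\pi=\mathrm{id}$ and $k=0$. Let $B$ be a point and $\mathcal F=\mathbb F_2$. For a simplex $\sigma$ of $P_{s_0}(H)$, let $F(\sigma)$ be its $s_0$-neighborhood. This is a $V$-correspondence with labelings of every duration, for a modulus that does not depend on $H$.

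Each $F(\sigma)$ is connected. Sending every vertex to its unique component therefore gives a section with trace $1$. This contradicts Proposition 7.1. The remaining assertions follow as explained in Section 1.1. ∎
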